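\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}\newcommand{\bU}{\mathbf U}
\newcommand{\bD}{\mathbf D}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}\newcommand{\cO}{\mathcal O}
\newcommand{\GC}{G_{\mathbb C}}\newcommand{\LC}{L_{\mathbb C}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sR}{{}^*\!R}

\begin{document}
\title{Finite simple groups have $p$-width at most four}
\author{Claude}
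\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a non-abelian finite simple group and let $p$ be a prime dividing $|G|$. We prove that every element of $G$ is a product of at most four elements of order $p$. No group or prime is excluded, and four is the least constant with this property. The main step shows that, for odd $p$, every regular semisimple element of a group of Lie type is a product of at most two elements of order $p$. For this we extend a theorem of Gow, by estimating how divisible character values are by the defining characteristic.
\end{abstract}
\maketitle

\section{Introduction}

A non-abelian finite simple group $G$ is generated by each of its non-trivial conjugacy classes, and a large body of work asks how many factors are needed to reach every element. The \emph{width} of $G$ with respect to a generating set $S$ is the least $k$ such that each element of $G$ is a product of at most $k$ members of $S$. When $S$ is a union of classes, Liebeck and Shalev \cite{LS} determined the width up to a multiplicative constant. Finding the best bound for a given $S$ is usually much harder. A well-known instance is the proof of Ore's conjecture \cite{LOST}, which says that the commutators have width one.

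Our subject is the set of elements of order $p$, where $p$ is a prime dividing $|G|$. Following Malcolm \cite{M20}, we call the corresponding width the \emph{$p$-width} of $G$ and write it as $w_p(G)$. For $p=2$ the best bound is known: Malcolm \cite{M18} proved that $w_2(G)\le 4$, and equality holds for infinitely many groups $PSL_n(q)$ by \cite{KN}.

For odd $p$, an unspecified absolute bound follows from \cite{LS}. Guralnick and Tiep \cite[3.8]{GT} obtained the explicit bound $70$ for the larger set of all $p$-elements. They also showed that three factors suffice for one specially chosen prime, depending on $G$. Malcolm \cite{M20} proved that $w_p(G)\le3$ for the alternating groups, the sporadic groups and the groups of Lie type of rank one, and asked whether $w_p(G)$ can ever exceed three. For other groups of Lie type one can turn to the character bounds of \cite{BLST,TT} or \cite{GLT,LT}. The former are effective only when the field is large compared with the rank, and the latter give few factors only for elements with very small centralisers. Our main result has no restriction of either kind.

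\begin{mainthm}\label{A}
Let $G$ be a non-abelian finite simple group and let $p$ be any prime dividing $|G|$. Then $w_p(G)\le4$.
\end{mainthm}

As a bound for all $G$ and $p$ this is best possible, because of the examples with $p=2$. It reduces the constant $70$ of \cite{GT} to $4$, while using only elements of prime order. It also shows that every element of $G$ is a product of four $m$th powers whenever some prime divisor of $|G|$ does not divide $m$; here too the bound in \cite{GT} was $70$.

We deduce Theorem \ref{A} from a more precise statement.

\begin{mainthm}\label{B}
Let $\bG$ be a simple simply connected algebraic group, let $F$ be a Steinberg endomorphism such that $G=\bG^F$ is quasisimple, and let $p$ be an odd prime dividing $|G|$. Then every regular semisimple element of $G$ is a product of at most two elements of order $p$.
\end{mainthm}

Here $p$ may be the defining characteristic. Over $\mathbb F_q$, the regular semisimple elements form a proportion $1-O(1/q)$ of the group, uniformly in the rank \cite{GL}. On the other hand, Theorem \ref{B} does not extend to all semisimple elements (see Proposition \ref{lower}).

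The method starts from an idea of Gow \cite{Gow}, who proved that the product of two regular semisimple classes contains every non-central semisimple element (see \cite{GT2} for a recent extension). He separated the Steinberg character from the other terms of the Frobenius formula by a congruence modulo the defining characteristic $\ell$. Elements of order $p$ are usually far from regular. Nevertheless we show that the Steinberg character still dominates $\ell$-adically when the classes are large enough. The ratio of unipotent class dimensions which governs the \emph{size} of character values in the work of Bezrukavnikov, Liebeck, Shalev and Tiep \cite{BLST} turns out to govern their \emph{divisibility} as well. In an $\ell$-adic estimate the number of terms plays no role, which is why small fields are covered.

For odd $p$, Theorem \ref{A} is within one of the bound three that Malcolm expects. We do not decide whether the value four occurs for an odd prime.

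\medskip
\textbf{Remarks on notation and structure of the paper:} Bold letters denote algebraic groups over $\overline{\mathbb F}_\ell$, and $q$ is a power of $\ell$. We write $H=\bH^F$, and $N_H$ for the number of positive roots of a reductive group $\bH$. A Levi subgroup need not lie in an $F$-stable parabolic subgroup. We fix an extension $v$ of the $\ell$-adic valuation to the algebraic numbers, normalised by $v(q)=1$. The least number of elements of order $p$ with product $g$ is denoted by $w_p(g)$.

Section \ref{sec:two} contains the extension of Gow's theorem. We apply it to classical groups in Section \ref{sec:cl} and to exceptional groups in Section \ref{sec:ex}, which proves Theorem \ref{B}. Theorem \ref{A} is deduced in Section \ref{sec:simple}, and Section \ref{sec:final} gives a lower bound.

\section{Products of two classes}\label{sec:two}

In this section we give a criterion for the square of a normal subset to contain all regular semisimple elements. Here $F$ is the Frobenius endomorphism of an $\mathbb F_q$-structure, so the Suzuki and Ree groups are excluded.

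\begin{defn}\label{small}
Let $\bG$ be connected reductive with simple derived subgroup, and let $\bL$ be a Levi subgroup. Let $\GC$ be the complex adjoint group with the root system of $\bG$, and let $\LC$ be the Levi subgroup with the root system of $\bL$. For unipotent $u\in\LC$ put
\[
\Delta(u)=\dim u^{\GC}-2\dim u^{\LC}.
\]
Let $A(u)$ be the component group of the centraliser of $u$ in $\LC/Z(\LC)$, and let $\ell^{\nu(u)}$ be the $\ell$-part of $|A(u)|$. We call $\bL$ \emph{small} if $\Delta(u)>4\nu(u)$ for every unipotent $u\ne1$ in $\LC$.
\end{defn}

Maximal tori are small. If all simple factors of $\bL$ have type $A$, then $A(u)=1$ and the condition is just $\Delta(u)>0$.

\begin{thm}\label{gow}
Let $\bG$ be simple and simply connected, and let $\bL$ be a small $F$-stable Levi subgroup. Suppose that $X\subseteq G$ is one of the following:
\begin{enumerate}
\item[(a)] the conjugacy class of a semisimple element $x\in G$ with $C_{\bG}(x)=\bL$;
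\item[(b)] the union of the $G$-conjugates of $\bU^F$, where $\bU$ is the unipotent radical of an $F$-stable parabolic subgroup with Levi complement $\bL$.
\end{enumerate}
Then $X^2$ contains every regular semisimple element of $G$.
\end{thm}

We first recall what we need from Lusztig's classification of characters \cite{Lu84}. Let $\bH$ be connected reductive with connected centre. Fix an $F$-stable maximal torus $\bT$, with character group $X(\bT)$ and Weyl group $W_H$. Let $s\in X(\bT)\otimes\mathbb Q/\mathbb Z$ have order prime to $\ell$. Its stabiliser $W_H(s)$ is the Weyl group of the system of roots $\alpha$ with $\langle s,\alpha^\vee\rangle=0$. The set
\[
Z_H(s)=\{w\in W_H: wF(s)=s\}
\]
is empty or a coset of $W_H(s)$. Each $w\in Z_H(s)$ determines a Deligne--Lusztig character $R^H_w(s)$, and every Deligne--Lusztig character arises in this way.

The set $\Irr(W_H(s))$ is partitioned into families. A family $\cF$ has an invariant $a(\cF)$ and an associated finite group, whose order we denote by $n(\cF)$. The set $\Irr(H)$ is a disjoint union of (possibly empty) subsets $\cE_H(s,\cF)$, indexed by the $W_H$-classes of pairs $(s,\cF)$. For $\chi\in\cE_H(s,\cF)$ the following hold, for all $\ell$ and $q$ \cite[4.23, 4.26]{Lu84}.
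\begin{enumerate}
\item[(L1)] We have $\langle\chi,R^H_w(s')\rangle=0$ unless $s'$ is conjugate to $s$. For $w_1\in Z_H(s)$, the function $w\mapsto\langle\chi,R^H_{ww_1}(s)\rangle$ on $W_H(s)$ is a linear combination of matrix coefficients of representations in $\cF$.
\item[(L2)] The degree is $\chi(1)=q^{a(\cF)}b/n_\chi$, where $b$ is an integer prime to $\ell$, and the generic denominator $n_\chi$ divides $n(\cF)$.
\item[(L3)] We have $a(\cF)\le N_H$. Equality holds exactly for the characters $\St\otimes\lambda$, where $\St$ is the Steinberg character and $\lambda$ is a linear character attached to an $F$-fixed central element of the dual group. The number of these characters is prime to $\ell$, as is the order of each $\lambda$.
\end{enumerate}

We also use unipotent supports, but only in large characteristic. We write $\sR^H_M$ for Lusztig restriction, which is Harish-Chandra restriction when it is defined by an $F$-stable parabolic subgroup.

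\begin{thm}\label{support}
Suppose that $\bH$ has connected centre and that the characteristic is sufficiently large for its root system. Each $\chi\in\cE_H(s,\cF)$ has a unipotent support $\cO_\chi$, a unipotent class of $\bH$ depending only on $(s,\cF)$, with the following properties.
\begin{enumerate}
\item[(i)] $a(\cF)=N_H-\frac12\dim\cO_\chi$, and $n_\chi$ divides $|C_{\bH}(u):C_{\bH}(u)^\circ|$ for $u\in\cO_\chi$.
\item[(ii)] If $\bM$ is an $F$-stable Levi complement of an $F$-stable parabolic subgroup, and $\eta$ is an irreducible constituent of $\sR^H_M\chi$, then $\cO_\eta\subseteq\overline{\cO_\chi}$.
\end{enumerate}
\end{thm}

Part (i) is due to Lusztig \cite{Lu92} (see also \cite{GeM}), and part (ii) is proved in \cite[\S2]{BLST}. Both are stated in this form in \cite[\S2]{TT}.

In the next two results, $\bG$ has connected centre and simple derived subgroup, $\bL$ is an $F$-stable Levi subgroup, and $\bT\le\bL$. Then $\bL$ also has connected centre. There is no condition on $\ell$ or $q$.

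\begin{lem}\label{transfer}
Let $\cF$ and $\cG$ be families of $W_G(s)$ and $W_L(s)$ respectively. Suppose that some $\psi\in\cG$ occurs in the restriction of some $\phi\in\cF$. Then there is a unipotent element $u\in\LC$ such that
\[
a(\cG)=N_L-\tfrac12\dim u^{\LC},\qquad a(\cF)\le N_G-\tfrac12\dim u^{\GC},
\]
and $n(\cG)$ divides $|A(u)|$.
\end{lem}

\begin{proof}
The statement involves only root systems, so we are free to change the field. Let $\Phi$ be the root system of $\bG$. As $\mathbb Q/\mathbb Z$ is divisible, there is $s_0\in\mathbb Z\Phi\otimes\mathbb Q/\mathbb Z$ having the same pairing as $s$ with every coroot. Choose a large prime $q_0$ congruent to $1$ modulo the order of $s_0$. Let $\bG_0$ be the split adjoint group over $\mathbb F_{q_0}$ with root system $\Phi$, and let $\bL_0$ be the split Levi subgroup corresponding to $\bL$. Then $s_0$ defines a character $\theta$ of the split torus $T_0$. Since $\bG_0$ and $\bL_0$ have connected centres, the stabilisers of $\theta$ in their Weyl groups are $W_G(s)$ and $W_L(s)$.

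The constituents of the principal series $R^{G_0}_{T_0}(\theta)$ and $R^{L_0}_{T_0}(\theta)$ are labelled by the irreducible characters of these stabilisers, compatibly with families \cite[Ch.~8]{Lu84}. Let $\chi_\phi$ and $\eta_\psi$ be the constituents labelled by $\phi$ and $\psi$. By the Howlett--Lehrer comparison theorem \cite[Thm.~5.9]{HL}, the multiplicity of $\eta_\psi$ in $\sR^{G_0}_{L_0}\chi_\phi$ equals that of $\psi$ in the restriction of $\phi$, so it is non-zero.

Take $u\in\cO_{\eta_\psi}$. Theorem \ref{support} gives
\[
a(\cG)=N_L-\tfrac12\dim u^{\bL_0},\qquad a(\cF)=N_G-\tfrac12\dim\cO_{\chi_\phi}\le N_G-\tfrac12\dim u^{\bG_0}.
\]
The constituent labelled by the special character of $\cG$ has the same unipotent support as $\eta_\psi$, and its generic denominator is $n(\cG)$. Hence $n(\cG)$ divides $|C_{\bL_0}(u):C_{\bL_0}(u)^\circ|$. This index is unchanged on passing to the adjoint group, because $Z(\bL_0)$ is connected. Finally, unipotent classes, their dimensions, their component groups and their fusion from Levi subgroups are the same in large characteristic as over $\mathbb C$ \cite[Ch.~5, 13]{Ca}.
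\end{proof}

The following divisibility estimate is the key to the paper.

\begin{prop}\label{key}
Suppose that $\bL$ is small. Let $z\in Z(\bL)^F$, and let $\chi\in\Irr(G)$ be any character other than those of the form $\St\otimes\lambda$ in \textup{(L3)}. Then
\[
2\,v\bigl((\sR^G_L\chi)(z)\bigr)-v(\chi(1))>2N_L-N_G.
\]
\end{prop}

\begin{proof}
The function $\rho=\sR^G_L\chi$ is a virtual character of $L$. Write $\rho=\sum\rho_{s,\cG}$, where $\rho_{s,\cG}$ is an integral combination of the characters in $\cE_L(s,\cG)$. By the ultrametric inequality, it suffices to prove the estimate with $\rho(z)$ replaced by a single non-zero value $\rho_{s,\cG}(z)$.

The characteristic function of the central semisimple class $\{z\}$ of $L$ is a linear combination of Deligne--Lusztig characters \cite[Prop.~7.5]{DL}. Thus $\langle\rho_{s,\cG},R^L_{w_1}(s)\rangle\ne0$ for some $w_1\in Z_L(s)$. For $w\in W_L(s)$, adjunction and the transitivity of Lusztig induction give
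\begin{equation}\label{coeff}
\langle\chi,R^G_{ww_1}(s)\rangle=\langle\rho,R^L_{ww_1}(s)\rangle=\sum_{\cG'}\langle\rho_{s,\cG'},R^L_{ww_1}(s)\rangle,
\end{equation}
where $\cG'$ runs over the families of $W_L(s)$. View each side as a function of $w$. By (L1) for $\bL$, the summand indexed by $\cG'$ is a combination of matrix coefficients of representations in $\cG'$. Matrix coefficients of distinct irreducible representations span independent subspaces, and the summand indexed by $\cG$ is non-zero. So the left side of \eqref{coeff} has a non-zero component belonging to some $\psi\in\cG$. Now (L1) for $\bG$ shows that $\chi\in\cE_G(s,\cF)$ for some family $\cF$, and that $\psi$ occurs in the restriction of a member of $\cF$. Let $u$ be given by Lemma \ref{transfer}.

If $\eta\in\cE_L(s,\cG)$ then $\eta(z)/\eta(1)$ is a root of unity. Using (L2) and $v(\ell)\le1$, we obtain
\[
v(\rho_{s,\cG}(z))\ge a(\cG)-v(n(\cG))\ge N_L-\tfrac12\dim u^{\LC}-\nu(u),
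\]
and also $v(\chi(1))\le a(\cF)$. If $u\neq1$, it follows that
\[
2\,v(\rho_{s,\cG}(z))-v(\chi(1))\ge 2N_L-N_G+\tfrac12\Delta(u)-2\nu(u)>2N_L-N_G,
\]
since $\bL$ is small. If $u=1$, then $\nu(u)=0$ and the left side is at least $2N_L-a(\cF)$. This exceeds $2N_L-N_G$ by (L3).
\end{proof}

\noindent\textbf{Proof of Theorem \ref{gow}:} Take a regular embedding of $\bG$ in a group $\tilde\bG$ with connected centre, and put $\tilde\bL=\bL Z(\tilde\bG)$. Since $\tilde G=G\tilde L$, the set $X$ is stable under conjugation by $\tilde G$. Define a random element $\xi$ of $X$ as follows. In case (a) it is a uniformly random $\tilde G$-conjugate of $x$. In case (b) it is a uniformly random $\tilde G$-conjugate of a uniformly random element of $\bU^F$.

Put $z=x$ in case (a) and $z=1$ in case (b). For $\chi\in\Irr(\tilde G)$, the expected value of $\chi(\xi)$ is
\[
m_\chi=(\sR^{\tilde G}_{\tilde L}\chi)(z).
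\]
In case (a) this follows from the character formula for Lusztig restriction \cite[Prop.~12.2]{DM}, since $C_{\tilde\bG}(x)=\tilde\bL$. In case (b) it is the definition of Harish-Chandra restriction. Let $y\in G$ be regular semisimple. By the Frobenius formula, two independent copies of $\xi$ have product $y$ with probability
\begin{equation}\label{frob}
\frac1{|\tilde G|}\sum_{\chi\in\Irr(\tilde G)}\frac{m_\chi^2\,\chi(y^{-1})}{\chi(1)}.
\end{equation}

Consider first the characters $\chi=\St\otimes\lambda$ in (L3). Each $\lambda$ is trivial on $G$, because $G$ is generated by unipotent elements. We have $\St(1)=q^{N_G}$ and $\St(y^{-1})=\pm1$. Moreover $m_\chi=\pm q^{N_L}$: in case (a) this is the value of $\St$ at $x$, and in case (b) it is the degree of the Steinberg character of $\tilde L$. These characters therefore contribute equal terms $\pm q^{2N_L-N_G}$ to the sum, and their number is prime to $\ell$. Their total has valuation exactly $2N_L-N_G$.

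Every other term has strictly larger valuation, by Proposition \ref{key} and because $\chi(y^{-1})$ is an algebraic integer. Hence \eqref{frob} is non-zero, and $y\in X^2$. \qed

\section{Classical groups}\label{sec:cl}

In this section we prove Theorem \ref{B} for the classical groups. We write $SL_n^+=SL_n$ and $SL_n^-=SU_n$.

\begin{thm}\label{classical}
Theorem \ref{B} holds for $SL^\epsilon_n(q)$ with $n\ge2$, for $Sp_n(q)$ with $n\ge4$, and for $Spin^\epsilon_n(q)$ with $n\ge7$.
\end{thm}

If $q$ is even and $n$ is odd, then $Spin_n(q)\cong Sp_{n-1}(q)$ by an isogeny which preserves regular semisimple elements. So in the orthogonal case we assume that $\ell$ is odd whenever $n$ is odd.

We begin with some notation for a unipotent operator $u$ on a complex vector space $V$. If $B$ is a $u$-invariant subspace, let $\alpha_k(B)$ be the number of Jordan blocks of $u$ on $B$ of size at least $k$. Let $j(B)$ be the rank of $u-1$ on $B$, and let $e(B)$ be $\dim B$ minus the number of blocks of odd size. For invariant subspaces $B,C$ put
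\[
r(B,C)=\dim B\dim C-\sum_k\alpha_k(B)\alpha_k(C).
\]
These quantities are additive on direct sums, and $e(B)>0$ if $u$ is non-trivial on $B$. As $\alpha_k(C)\le\alpha_1(C)=\dim C-j(C)$, we have
\begin{equation}\label{basic}
r(B,C)\ge j(C)\dim B,\qquad 0\le e(B)\le2j(B).
\end{equation}
The class of $u$ in $GL(V)$ has dimension $r(V,V)$. If $u$ lies in $Sp(V)$ or $SO(V)$, then its class there has dimension $\frac12(r(V,V)+\kappa e(V))$, where $\kappa=1$ or $-1$ respectively \cite[\S6.1]{CM}.

Suppose that $V=V_1\oplus\dots\oplus V_t$ with each $V_i$ non-zero and invariant. Put $n=\dim V$ and $n_i=\dim V_i$, and let $\pi_i$ be the Euclidean vector $(\alpha_k(V_i)/n_i)_k$. Then
\[
r(V_i,V_h)=n_in_h(1-\langle\pi_i,\pi_h\rangle)=\tfrac12n_in_h\bigl((1-|\pi_i|^2)+(1-|\pi_h|^2)+|\pi_i-\pi_h|^2\bigr).
\]
Summing over $i$ and $h$ gives
\begin{equation}\label{identity}
r(V,V)-2\sum_i r(V_i,V_i)=\sum_i\frac{n-2n_i}{n_i}\,r(V_i,V_i)+\sum_{i<h}n_in_h|\pi_i-\pi_h|^2.
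\end{equation}

\begin{lem}\label{typeA}
In $SL_n$, a Levi subgroup with at least three blocks, each of size at most $n/2$, is small.
\end{lem}

\begin{proof}
The left side of \eqref{identity} is $\Delta(u)$, and every term on the right is non-negative. Suppose that $u\ne1$ and $\Delta(u)=0$. Then all the $\pi_i$ are equal, so $u$ is non-trivial on every block and each $r(V_i,V_i)$ is positive. This forces $n_i=n/2$ for all $i$, which is impossible with three or more blocks.
\end{proof}

For the other types, write the natural module as $V=V_0\perp V'$, with $\dim V_0=f$ and $\dim V'=m$. Suppose that $V'=V_1\oplus\dots\oplus V_t$, where the $V_i$ are totally singular subspaces of a common dimension $a$, dual to one another in pairs. The corresponding Levi subgroup has type $GL_a^{t/2}\times Sp_f$ or $GL_a^{t/2}\times SO_f$.

\begin{lem}\label{typeBCD}
This Levi subgroup is small in each of the following cases:
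\begin{enumerate}
\item[(i)] $V$ is symplectic, $t=2$ and $f=0$;
\item[(ii)] $V$ is orthogonal, $t=2$, $f\in\{2,3\}$ and $m\ge4$;
\item[(iii)] $t\ge4$ and $f\le m$, with $f\le m-2$ if $V$ is symplectic.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u\ne1$ be a unipotent element of $\LC$. The dimension formulae give $\Delta(u)=\Delta'+\Delta_0$, where
\begin{align*}
\Delta'&=\tfrac12\Bigl(r(V',V')-2\sum_{i=1}^t r(V_i,V_i)+\kappa e(V')\Bigr),\\
\Delta_0&=r(V_0,V')-\tfrac12\bigl(r(V_0,V_0)+\kappa e(V_0)\bigr).
\end{align*}

In cases (i) and (ii), all simple factors of $\LC$ have type $A$. As $u$ has the same Jordan form on $V_1$ and $V_2$, we get $\Delta'=\frac12\kappa e(V')$. This proves (i). In case (ii) it gives $\Delta'\ge-j(V')$. If $u$ is trivial on $V_0$, then \eqref{basic} yields $\Delta(u)\ge(f-1)j(V')>0$. Otherwise $f=3$ and $u$ is regular on $V_0$. Then $\Delta_0\ge2m-2$, and so $\Delta(u)>m-2>0$.

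Now consider (iii). We apply \eqref{identity} to $V'$, and use \eqref{basic} and $m\ge4a$, to get
\[
\Delta'\ge\tfrac12(m-2a-2)\,j(V')\ge(a-1)\,j(V').
\]
So $\Delta'\ge0$. If $u$ is non-trivial on $V'$, then $a\geq2$ and $\Delta'>0$.

Put $j=j(V_0)$. Since $\alpha_1(V_0)=f-j$ and $\sum_{k\ge2}\alpha_k(V_0)^2\ge j$, we have $r(V_0,V_0)\le2fj-j^2-j$. Also $r(V_0,V')\ge mj$. Therefore $\Delta_0\ge(m-f)j+\frac12(j^2+j-\kappa e(V_0))$, and hence
\begin{equation}\label{D0}
\Delta_0\ge\begin{cases}\frac12(j^2+3j)&\text{if $V$ is symplectic,}\\[2pt] \frac12(j^2+j)&\text{if $V$ is orthogonal.}\end{cases}
\end{equation}
In particular $\Delta(u)>0$.

It remains to treat $\nu(u)=k\ge1$. As $A(u)$ is a $2$-group, this means that $\ell=2$, that $f$ is even, and that $|A(u)|=2^k$. We use the description of $A(u)$ for adjoint groups in \cite[Cor.~6.1.6]{CM}.

In the symplectic case, $u$ has on $V_0$ either $k$ distinct even block sizes, each of even multiplicity, or $k+1$ distinct even block sizes. Either way $j\ge2k$.

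In the orthogonal case, $u$ has on $V_0$ either $k+1$ distinct odd block sizes, each of even multiplicity, or $k+2$ distinct odd block sizes. The first possibility gives $j\ge4k$, and the second gives $j\ge(k+1)(k+2)\ge4k$.

In both cases \eqref{D0} shows that $\Delta(u)>4k$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{classical}:} By Theorem \ref{gow}, it suffices to find either a semisimple element $x\in G$ of order $p$ with small Levi centraliser, or an $F$-stable parabolic subgroup with small Levi complement and unipotent radical of exponent $p$. When $p\ne\ell$, let $\zeta\in\overline{\mathbb F}_\ell$ have order $p$.

First let $G=SL_n^\epsilon(q)$. If $n=2$, we use a Borel subgroup when $p=\ell$, and otherwise any element of order $p$, since such an element is regular. So let $n\ge3$.

Suppose that $p$ divides $q(q^2-1)$, and put $a=\lceil n/4\rceil$. The block sizes $(a,n-2a,a)$ satisfy the hypothesis of Lemma \ref{typeA}. If $p=\ell$, take the standard parabolic subgroup with these block sizes. It is $F$-stable, and the elements of its unipotent radical satisfy $(u-1)^3=0$, so the radical has exponent $p$. If $p\ne\ell$, take $x\in SL_2(q)^a\le G$ with eigenvalues $\zeta,\zeta^{-1}$ in each factor.

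Otherwise $\epsilon q$ has some order $c$ modulo $p$, with $3\le c\le n$. The group $SL_c^\epsilon(q)$ contains an element of order $p$ with the $c$ distinct eigenvalues $\zeta^{(\epsilon q)^i}$. Let $x$ be the sum of $\lfloor n/c\rfloor$ copies of this element and an identity matrix. Its fixed space has dimension less than $n/2$, and each other eigenspace has dimension at most $n/3$. Again Lemma \ref{typeA} applies.

Now let $G$ be symplectic or orthogonal. In the orthogonal case we may work in $SO(V)$, since an element of odd prime order lies in $\Omega(V)$ and lifts to an element of the same order in $G$.

Suppose that $p$ divides $q(q^2-1)$. Put $f=0$ in the symplectic case. In the orthogonal case choose $f\in\{2,3\}$ with $f\equiv n \pmod 2$. Let $a=(n-f)/2$. If $p=\ell$, take the stabiliser of a totally singular $a$-space defined over $\mathbb F_q$; as before, its unipotent radical satisfies $(u-1)^3=0$. If $p$ divides $q\mp1$, choose $a$ mutually orthogonal non-degenerate planes, of type $\pm$ in the orthogonal case. Let $x$ have eigenvalues $\zeta,\zeta^{-1}$ on each plane and act trivially on their orthogonal complement. The resulting Levi subgroup is small by Lemma \ref{typeBCD}(i) or (ii).

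Finally, suppose that $q$ has order $d\ge3$ modulo $p$, and put $c=\operatorname{lcm}(2,d)\ge4$. There is an element of order $p$ with the $c$ distinct eigenvalues $\zeta^{\pm q^i}$ in $Sp_c(q)$. There is also one in $\Omega^-_c(q)$ if $d$ is even, and in $\Omega^+_c(q)$ if $d$ is odd. Choose a maximal collection of mutually orthogonal non-degenerate $c$-spaces, of this type in the orthogonal case. The collection is non-empty because $p$ divides $|G|$. Let $x$ act as the above element on each of these spaces, and trivially on their orthogonal complement $V_0$.

By maximality, $f\le c-2$ in the symplectic case. In the orthogonal case $f\le c$, because a non-degenerate space of dimension greater than $c$ contains non-degenerate $c$-spaces of both types. Since $m\ge c$, the centraliser of $x$ is a Levi subgroup as in Lemma \ref{typeBCD}(iii), with $t=c$. \qed

\begin{rem}
The bound $n/2$ in Lemma \ref{typeA} is essentially optimal for Theorem \ref{gow}. If $x\in SL_n^\epsilon(q)$ has an eigenspace of dimension at least $n/2+1$, then a product of two conjugates of $x$ has an eigenspace of dimension at least two, so it is not regular.
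\end{rem}

\section{Exceptional groups}\label{sec:ex}

We now turn to the remaining groups of Lie type. Together with Theorem \ref{classical}, the following result proves Theorem \ref{B}.

\begin{thm}\label{exceptional}
Theorem \ref{B} holds for the exceptional groups of Lie type, including the triality, Suzuki and Ree groups.
\end{thm}

Table \ref{tab} lists sets $J$ of simple roots, in Bourbaki's numbering, with the Levi subgroup obtained by deleting $J$. In each case $J$ is stable under all symmetries of the Dynkin diagram which preserve root lengths, and the coefficients of the highest root at $J$ have sum two.

\begin{table}[h]
\caption{Levi subgroups used when $p$ divides $q(q^2-1)$}\label{tab}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccccc}\hline
$\bG$&$G_2$&$D_4$&$E_6$&$E_7$&$E_8$\\ \hline
$J$&$\{2\}$&$\{2\}$&$\{1,6\}$&$\{2\}$&$\{1\}$\\
$\bL$&$\tilde A_1$&$A_1^3$&$D_4$&$A_6$&$D_7$\\ \hline
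\end{tabular}
\end{table}

\begin{lem}\label{exsmall}
Let $\bG$ have type $G_2$, $D_4$, $F_4$, $E_6$, $E_7$ or $E_8$. If $\bL$ appears in Table \ref{tab}, or if $\dim Z(\bL)\ge2$, then $\bL$ is small in every characteristic.
\end{lem}

\begin{proof}
We use the tables of unipotent classes in \cite[\S13.1]{Ca}. At most one simple factor of $\bL$ is not of type $A$, and such a factor has type $B_2$, $E_6$, or $D_i$ with $4\le i\le7$. Hence $|A(u)|\in\{1,2,6\}$ and $\nu(u)\le1$. So it suffices to show, for each $u\neq1$, that $\Delta(u)>0$, and that $\Delta(u)>4$ if $A(u)\ne1$.

For type $E$ we use the maxima of $\dim u^{\LC}/\dim u^{\GC}$ computed in \cite[Table~1]{BLST}. For the Levi subgroups in question, this ratio is at most $9/23$ in $E_8$, at most $7/17$ in $E_7$, and at most $5/11$ in $E_6$. So $\Delta(u)>0$. The non-trivial unipotent classes of $E_8$ and $E_7$ have dimension at least $58$ and $34$ respectively, giving
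\[
\Delta(u)\ge\tfrac5{23}\cdot58>4\quad\text{and}\quad\Delta(u)\ge\tfrac3{17}\cdot34>4.
\]
In $E_6$, we have $A(u)\ne1$ only if $\bL$ has type $D_4$ and $u$ has Jordan form $(3^2,1^2)$. This is the class $A_2$, and $\Delta(u)=42-2\cdot18=6$.

In $F_4$, the semisimple rank of $\bL$ is at most two. If its factors have type $A$, then $\dim u^{\LC}\le6$ and $\dim u^{\GC}\ge16$. If it has type $B_2$, its non-trivial unipotent classes have dimensions $4,6,8$, and they lie in classes of $F_4$ of dimensions $16,22,36$. In either case the required inequality holds.

In $D_4$, the factors of $\bL$ have type $A$, and $\dim u^{\GC}\ge10$. Either $\dim u^{\LC}\le4$, or $u$ is regular in $A_1^3$ or $A_2$. In the latter case $\dim u^{\LC}=6$ and $\dim u^{\GC}\ge16$.

In $G_2$, we have $\dim u^{\LC}\le2$ and $\dim u^{\GC}\ge6$.
\end{proof}

\begin{prop}\label{exfrob}
Theorem \ref{B} holds for $G_2(q)$, ${}^3D_4(q)$, $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$ and $E_8(q)$.
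\end{prop}

\begin{proof}
Suppose first that $p$ divides $q(q^2-1)$ and that $\bG$ is not of type $F_4$. Take $J$ from Table \ref{tab}. For a root $\alpha$, let $h(\alpha)\in\{0,\pm1,\pm2\}$ be the sum of its coefficients at $J$.

If $p=\ell$, the standard parabolic subgroup obtained by deleting $J$ is $F$-stable. Its unipotent radical has class at most two and is generated by elements of order $p$. Since $p$ is odd, the radical has exponent $p$.

If $p\ne\ell$, there is a cocharacter $\gamma$ of the maximally split torus with $\langle\alpha,\gamma\rangle=2h(\alpha)$ for all roots $\alpha$. Put $x_0=\gamma(\zeta)$, where $\zeta$ has order $p$. As $p$ is odd, $\alpha(x_0)=1$ if and only if $h(\alpha)=0$. So $C_{\bG}(x_0)$ is the Levi subgroup in the table. By the symmetry of $J$, we have $F(x_0)=x_0^q=x_0^{\pm1}$, and the longest element of the Weyl group inverts $x_0$. The class of $x_0$ is therefore $F$-stable, and it meets $G$ by the Lang--Steinberg theorem. In both cases the result follows from Theorem \ref{gow} and Lemma \ref{exsmall}.

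Next let $G=F_4(q)$, still with $p$ dividing $q(q^2-1)$, and let $y\in G$ be regular semisimple. The maximal torus $C_{\bG}(y)$ and its long root subgroups generate an $F$-stable simply connected group $\bD$ of type $D_4$. Thus $y$ is a regular semisimple element of $\bD^F$, which is $Spin_8^\pm(q)$ or ${}^3D_4(q)$. The order of this group is divisible by $p$, so the result follows from the cases already proved.

It remains to treat the primes $p$ not dividing $q(q^2-1)$. Here $p\ge5$. If $p$ is good for $\bG$, let $x\in G$ be any element of order $p$. Its centraliser $\bL$ is then a Levi subgroup \cite[Prop.~13.16]{CE}. Otherwise $G=E_8(q)$ and $p=5$, and we take $x$ of order $5$ in the subgroup $SL_4(q)$ of a Levi subgroup of type $A_3$. In $E_8$, the centraliser of an element of order $5$ is either a Levi subgroup or of type $A_4A_4$. The centraliser $\bL$ of our element contains a subgroup of type $D_5$, so it is again a Levi subgroup.

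The group $Z(\bL)/Z(\bL)^\circ$ is a quotient of $Z(\bG)$, so its order is at most four. Hence $x$ lies in the torus $Z(\bL)^\circ$. A one-dimensional torus has $q\pm1$ rational points, and therefore $\dim Z(\bL)\ge2$. Once more Theorem \ref{gow} and Lemma \ref{exsmall} apply.
\end{proof}

For the large Ree groups, it is enough to know that character values are algebraic integers.

\begin{prop}\label{ree}
Theorem \ref{B} holds for $G={}^2F_4(q)$, where $q=2^{2n+1}\ge8$.
\end{prop}

\begin{proof}
We have $|G|=q^{12}(q^6+1)(q^4-1)(q^3+1)(q-1)$. By \cite{Sh}, a non-trivial semisimple element $s$ satisfies $v(|C_G(s)|)\le2$, unless it has order three and centraliser $SU_3(q)$, in which case the valuation is $3$. As $G$ is isomorphic to its dual group, Jordan decomposition gives $v(\chi(1))\le3$ for all non-unipotent characters $\chi$.

By \cite[\S13.9]{Ca}, the unipotent characters other than $\St$ satisfy $v(\chi(1))\le5$, apart from two characters of degree
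\[
q^6\sqrt{q/2}\,(q^2-1)(q^3+1).
\]
These two have $v(\chi(1))<7$. They have $3$-defect zero, so they vanish on elements of order three.

Let $x$ have order $p$, let $y$ be regular semisimple, and consider $\sum_\chi\chi(x)^2\chi(y^{-1})/\chi(1)$. The term of $\St$ has valuation $2v(|C_G(x)|)-12$. If $p\ge5$, this is at most $-8$, while every other term has valuation greater than $-7$. If $p=3$, it is at most $-6$, while every other term has valuation at least $-5$. So the sum is non-zero, and $y$ is a product of two conjugates of $x$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{exceptional}:} The quasisimple groups ${}^2B_2(q)$ and ${}^2G_2(q)$ have $p$-width at most two for odd $p$, by \cite[Thm.~7.1]{GM} and \cite[Prop.~3.7]{M20} respectively. All other groups are covered by Propositions \ref{exfrob} and \ref{ree}. \qed

\section{The simple groups}\label{sec:simple}

To pass from Theorem \ref{B} to Theorem \ref{A} we use the following result of Guralnick and Tiep, which builds on work of Malle, Saxl and Weigel, of Larsen, Shalev and Tiep, and of Guralnick and Malle.

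\begin{thm}[{\cite[Thm.~1.1]{GT}}]\label{GTthm}
Let $\bG$ be a simple simply connected algebraic group and let $F$ be a Steinberg endomorphism such that $G=\bG^F$ is quasisimple. Then there are regular semisimple elements $y_1,y_2\in G$ with $y_1^G\,y_2^G\supseteq G\setminus Z(G)$.
\end{thm}

One simple group has to be treated separately.

\begin{lem}\label{tits}
Let $S={}^2F_4(2)'$ and $p\in\{3,5,13\}$. Then $w_p(S)\le4$.
\end{lem}

\begin{proof}
Let $x\in S$ have order $p$. By \cite{Atlas}, we have $|C_S(x)|\le108$. The non-trivial irreducible characters of degree less than $300$ have degrees $26,26,27,27,78$, and they satisfy $|\chi(x)|\le3$. Since $\sum_\chi|\chi(x)|^2=|C_S(x)|$, every $g\in S$ satisfies
\[
\Bigl|\sum_{\chi\ne1}\frac{\chi(x)^4\chi(g^{-1})}{\chi(1)^3}\Bigr|\le\sum_{\chi\neq1}\frac{|\chi(x)|^4}{\chi(1)^2}\le\frac{5\cdot3^4}{26^2}+\frac{108^2}{300^2}<1.
\]
By the Frobenius formula, $g$ is a product of four conjugates of $x$.
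\end{proof}

\noindent\textbf{Proof of Theorem \ref{A}:} Denote the simple group by $S$. The case $p=2$ is \cite[Thm.~1]{M18}, so let $p$ be odd. If $S$ is alternating or sporadic, then $w_p(S)\le3$ by \cite[Thm.~1]{M20}. The Tits group is covered by Lemma \ref{tits}.

Recall that $Sp_4(2)'\cong A_6$, $G_2(2)'\cong PSU_3(3)$ and ${}^2G_2(3)'\cong PSL_2(8)$. By the classification of finite simple groups, we may therefore assume that $S=G/Z(G)$ with $G$ as in Theorem \ref{B}. A non-identity element of $S$ lifts to a non-central element $g\in G$. By Theorem \ref{GTthm}, $g$ is a product of two regular semisimple elements. By Theorem \ref{B}, each of these is a product of at most two elements of order $p$, whose images in $S$ have order $1$ or $p$. Finally, the identity is the product of an element of order $p$ and its inverse. Hence $w_p(S)\le4$. \qed

\section{Elements of width at least three}\label{sec:final}

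We end by showing that regularity cannot be dropped from Theorem \ref{B}, for any $p$. The argument is an eigenspace comparison of the kind used for involutions in \cite{KN}.

\begin{prop}\label{lower}
Let $p$ be an odd prime, $n>p$ and $q>pn+1$. Then $PSL_n(q)$ contains a semisimple element of $p$-width at least three. In particular, $w_p(PSL_n(q))\in\{3,4\}$.
\end{prop}

\begin{proof}
Choose $\lambda\in\mathbb F_q^\times$ with $\lambda^{pn}\ne1$, and let $g=\operatorname{diag}(\lambda,\dots,\lambda,\lambda^{1-n})$. Suppose that the image of $g$ has $p$-width at most two. Then $g=x_1x_2$, where $x_i\in SL_n(q)$ and $x_i^p$ is scalar. In particular $x_i^{pn}=1$.

The minimal polynomial of $x_2$ has degree at most $p<n$, so over $\overline{\mathbb F}_q$ the element $x_2$ has an eigenspace of dimension at least two. This eigenspace meets the $\lambda$-eigenspace of $g$, which is a hyperplane, in a non-zero vector. That vector is also an eigenvector of $x_1=gx_2^{-1}$. So $\lambda$ is the product of an eigenvalue of $x_1$ and an eigenvalue of $x_2$, giving $\lambda^{pn}=1$. This is a contradiction. The last assertion follows from Theorem \ref{A}.
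\end{proof}

Thus for each odd $p$ there are groups of unbounded rank whose $p$-width is at least three. In view of Theorem \ref{A}, what remains of Malcolm's question is whether $w_p(G)=4$ for some simple group $G$ and some odd prime $p$.

\end{document}
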